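\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MAINTHM}{Theorem}
\renewcommand{\theMAINTHM}{\Alph{MAINTHM}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\erg}{erg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\title{Ergodic Measures in the Strata of the Boundary of Outer Space}
\author{Claude}
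\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sort the arational trees in the boundary of Outer space of rank $n\ge3$ by the valences $d_1,\dots,d_b$ of their orbits of branch points. In every stratum of nongeometric trees, the maximal number of ergodic length measures is exactly $\min\{2n-2,\ 3n-5-\sum_j(d_j-3)\}$. For geometric arational trees, including those of thin type, the maximum is exactly $\lfloor 3n/2\rfloor-2$, the same as for surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The topology of a surface limits the number of ergodic transverse measures on a minimal filling lamination. On a closed orientable surface of genus $g$, the bound is $g$ for orientable laminations by Katok \cite{Katok} and Veech \cite{Veech}, and $3g-3$ in general by Levitt \cite{Levitt83} and Lenzhen--Masur \cite{LM}. Gabai \cite{Gabai} showed that $3g-3$ is attained. Recently Bestvina--Chaika--Hensel \cite{BCH} found the maximum in each \emph{stratum}, that is, when the orientability and the list of singularities are prescribed.

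In this paper we study the stratified problem for arational trees in the boundary of Outer space $CV_n$. Write $\erg(T)$ for the number of projective classes of ergodic length measures on such a tree $T$. Martin \cite{Martin} found examples with $\erg(T)>1$ that do not come from surfaces, and Guirardel \cite{Gui00} proved that $\erg(T)\le 3n-4$. Bestvina--Field--Kwak \cite{BFK}, building on Namazi--Pettet--Reynolds \cite{NPR}, showed that for $n\ge5$ the maximum of $\erg(T)$ lies between $2n-6$ and $2n-1$.

For a tree, the singularities are the branch points. By Gaboriau--Levitt \cite{GL} their total \emph{index} is at most $2n-2$, with equality exactly when $T$ is \textbf{geometric}, that is, dual to a measured foliation on a finite $2$-complex. A nongeometric arational tree is free. Its \textbf{branching list} $(d_1,\dots,d_b)$ records the valence of each orbit of branch points, and its index is $\sum_j(d_j-2)$. Coulbois--Lustig \cite{CL} showed that every list of index at most $2n-3$ occurs. We determine the maximum of $\erg(T)$ in each of these strata.

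\begin{MAINTHM}\label{thm:A}
Let $n\ge3$ and $b\ge1$, and let $d_1,\dots,d_b\ge3$ be integers with $\sum_j(d_j-2)\le 2n-3$. The maximal number of projective classes of ergodic length measures on an arational $F_n$-tree with branching list $(d_1,\dots,d_b)$ is
\[
\min\Big\{\,2n-2,\ \ 3n-5-\sum_{j=1}^b(d_j-3)\Big\}.
\]
\end{MAINTHM}

The remaining arational trees are geometric. In \cite{BFK} that word is reserved for trees dual to laminations on surfaces. Here it also covers the free trees of \emph{thin type}, such as Martin's. These carry no intersection form, so the symplectic argument of Katok and Veech does not apply to them. They nevertheless obey the bound for surfaces.

\begin{MAINTHM}\label{thm:B}
For $n\ge3$, the maximal number of projective classes of ergodic length measures on a geometric arational $F_n$-tree is $\lfloor 3n/2\rfloor-2$. If such a tree $T$ has $b$ orbits of branch points, then $2\erg(T)\le n+b-1$, and $2\erg(T)\le n+b-2$ if some branch point has odd index.
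\end{MAINTHM}

In particular, the maximum over all arational trees is $2n-2$. It is attained precisely in the nongeometric strata with $\sum_j(d_j-3)\le n-3$, and so for every value of the index except the largest. At the other extreme, the stratum $(2n-1)$ allows only $n-1$ measures. In rank $3$ the maximum is $4$ in the strata $(3)$, $(3,3)$ and $(3,3,3)$, it is $3$ in $(4)$ and $(4,3)$, and it is $2$ in $(5)$ and for geometric trees.

We do not know whether the last two inequalities of Theorem \ref{thm:B} are sharp in each individual geometric stratum. We also do not treat the parallel question for dual currents.

As in \cite{BFK}, the lower bound in Theorem \ref{thm:A} comes from a folding sequence with rapidly growing exponents, steered so as to meet countably many conditions one at a time. The new feature is a game like a sliding puzzle. Each measure is stored on a circle or an edge of a graph, one edge is kept spare, and the measures are renewed by copying them through the spare edge. To control the branch points we make paths legal, an idea used for automorphisms in \cite{CL}. The lower bound in Theorem \ref{thm:B} is Gabai's construction, extended to nonorientable surfaces.

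The upper bound $2n-2$ starts from the witness loops and the Euler characteristic count of \cite{BFK}, and then excludes the case of equality. The other upper bound in Theorem \ref{thm:A} comes from counting illegal turns. For Theorem \ref{thm:B} we use the Lebesgue density theorem to approximate all ergodic measures at once by disjointly supported integer weights. These play the role of the multicurves of \cite{LM}. We then show that the measures and their approximations are linearly independent. This also reproves the bound $d/2$ for minimal exchanges of $d$ intervals; a different proof of that bound without the intersection form is due to Damron--Fickenscher \cite{DF}.

Section \ref{sec:prelim} collects background. Sections \ref{sec:fold} and \ref{sec:surf} contain the constructions for the two theorems, and Sections \ref{sec:nongeo} and \ref{sec:geo} prove the upper bounds. In Section \ref{sec:arat} we finish the proof of Theorem \ref{thm:A} by making the limit of our folding sequence arational, with the prescribed branching list.

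\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge3$, and arcs are nondegenerate.

\subsection{Arational trees and length measures}

A tree $T\in\partial CV_n$ is \textbf{arational} if every proper free factor acts freely and discretely on its minimal subtree. It is \textbf{indecomposable} if for all arcs $I,J$ there are $g_1,\dots,g_r\in F_n$ such that $J\subset\bigcup_i g_iI$ and each $g_iI\cap g_{i+1}I$ is an arc.

\begin{theorem}[{Reynolds \cite[Theorem 1.1]{Rey}}]\label{thm:rey}
A tree $T\in\partial CV_n$ is arational if and only if it is either free and indecomposable, or dual to a minimal filling measured lamination on a once-punctured surface. In the second case it is also indecomposable.
\end{theorem}

The surface may be nonorientable. An arational tree has dense orbits, hence trivial arc stabilizers \cite{LL}, and its branch points are dense in every arc.

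A \textbf{length measure} on $T$ is a family of finite nonatomic Borel measures on the arcs of $T$ that is compatible with restriction and invariant under $F_n$. If $T$ has dense orbits, then up to scale it has finitely many ergodic length measures. They are mutually singular, and they span the cone of all length measures \cite[Corollary 5.4]{Gui00}. Thus $\erg(T)$ is the dimension of this cone. On an indecomposable tree, a nonzero length measure is positive on every arc.

\subsection{Geometric trees and the index}\label{ssec:index}

The facts in this subsection are from \cite{GL}. Let $T$ be arational and fix a basis $\mathcal B$ of $F_n$. Let $K\subset T$ be a finite subtree such that $A_g=K\cap g^{-1}K$ is nonempty for each $g\in\mathcal B$. Gluing copies of $K$, indexed by $F_n$, along the partial isometries $g:A_g\to gA_g$ gives an $F_n$-tree $T_K\supset K$ and a morphism $T_K\to T$. Two points of $K$ lie in the same orbit of $T_K$ if and only if a chain of these partial isometries and their inverses joins them. The tree $T$ is \textbf{geometric} if some $T_K\to T$ is an isometry. Trees dual to laminations on surfaces are geometric.

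The \textbf{index} of $x\in T$ is $\ind(x)=2\rk\Stab(x)+v(x)-2$, where $v(x)$ is the number of $\Stab(x)$-orbits of directions at $x$. It is positive exactly at branch points. The sum of the indices over all orbits is at most $2n-2$, with equality if and only if $T$ is geometric \cite[Theorem III.2]{GL}. When $T=T_K$, the proof of that theorem gives, for $x$ with orbit $O$,
\begin{equation}\label{eq:index}
\ind(x)=\sum_{y\in O\cap K}(\val_K(y)-2)-\sum_{g\in\mathcal B}\ \sum_{y\in O\cap A_g}(\val_{A_g}(y)-2).
\end{equation}

\subsection{Approximation by graphs}\label{ssec:approx}

Fix a branch point $x_0$ of an arational tree $T$. Let $K_m$ be the convex hull of the points $hx_0$ with $|h|\le m$, and put $T_m=T_{K_m}$. The $K_m$ exhaust $T$. We only consider $m$ so large that $x_0$ lies on the axis of some $h$ with $|h|\le m$. The same is then true in $T_m$. So $T_m$ is minimal, and the natural morphisms $T_r\to T_m$ for $r\le m$ are onto. Every finite subtree of $T_r$ is mapped into $K_m$ for large $m$. If $T$ is geometric, then $T_m=T$ for large $m$.

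\begin{lemma}\label{lem:approx}
If $T$ is arational and nongeometric, then each $T_m$ is free and simplicial. For every length measure $\mu$ on $T$, the $\mu$-volume of the graph $T_m/F_n$ tends to $0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:rey} the tree $T$ is free, and hence so is $T_m$. Suppose that $T_m$ has dense orbits. For each $\eps>0$, some free simplicial tree of covolume less than $\eps$ maps equivariantly onto $T_m$, isometrically on edges \cite[Proposition 2.2]{LL}. The composite map to $T$ sends each segment into the $\eps$-neighborhood of the segment between the images of its endpoints \cite[Lemma 2.1]{LL}. So $T_m\to T$ folds no arc and is an isometry, a contradiction.

If $T_m$ is not simplicial either, then Levitt's decomposition \cite{Levitt94} gives a proper free factor acting with dense orbits on a subtree of $T_m$. This factor has nontrivial elements with arbitrarily small translation length in $T$, contradicting arationality.

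Now fix $r$ and an arc $I\subset T$. Finitely many translates of $I$ cover $K_r$ in $T$. For large $m$ this also holds in $T_m$, because all the arcs involved then lie in $K_m$. Since $K_r$ meets every orbit of $T_m$, the $\mu$-volume of $T_m/F_n$ is at most $\mu(I)$, which is as small as we like.
\end{proof}

\subsection{Gates and slides}

We identify an end of an edge with the edge oriented away from that end. A \textbf{gate structure} on a graph is a partition of the ends at each vertex into nonempty \textbf{gates}. A turn is \textbf{illegal} if its two ends, possibly equal, lie in one gate. A path with no illegal turn is \textbf{legal}. Tightening an edge path never increases its number of illegal turns.

A \textbf{legal map} is a homotopy equivalence that sends vertices to vertices, edges to nontrivial legal edge paths, legal turns to legal turns, and illegal turns to illegal turns. Compositions of legal maps are legal.

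Let $h$ be an end, and let $\omega$ be a nontrivial legal edge path that begins in the gate of $h$ and avoids the edge $h$. To \textbf{slide} $h$ along $\omega$, we reattach this end at the terminal vertex of $\omega$ and put it in any gate other than the one through which $\omega$ arrives. The map $h\mapsto\omega h$, which is the identity on all other edges, is legal.

\section{Lower Bound: Folding Sequence}\label{sec:fold}

Fix a list $(d_1,\dots,d_b)$ as in Theorem \ref{thm:A}, and put
\[
\delta=\sum_j(d_j-3),\qquad c=\min\{n,\ 2n-3-\delta\},\qquad p=n+c-2 .
\]
Then $c\ge1$, and $p$ is the number in the theorem.

\subsection{Positions}

\begin{definition}
A \textbf{position} is a connected graph of rank $n$ with a gate structure and with $c$ disjoint embedded \textbf{circles} that contain all vertices. The other $n-1$ edges are \textbf{chords}. One chord is called the \textbf{spare}, and one of its ends is called the \textbf{tip}. We require the following.
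\begin{enumerate}
\item There are $b$ \textbf{permanent} vertices, with $d_1,\dots,d_b$ gates, and $\max\{c-b,0\}$ \textbf{temporary} vertices. A temporary vertex has three gates and is the only vertex of its circle.
\item Each end of a circle edge is alone in its gate. These are the \textbf{circle gates}, and the others are \textbf{side gates}.
\item The tip shares its gate with an end of another chord.
\end{enumerate}
\end{definition}

Positions exist. The number of side gates is $b+\delta+\max\{c-b,0\}\le 2n-3$, so we can distribute $2n-2$ ends among them leaving none empty. Each circle receives an end and $c\le n$, so the ends can be paired to form a connected graph. Some gate contains two ends. If they belong to the same chord, interchange one of them with an end of another chord on the same circle. Then (3) can be met.

\subsection{The moves}

Let $f$ be an end of the spare, and let $h$ be an end of another chord in the same gate. Let $x$ and $z$ be loops that run once, in either direction, around the circles at the initial and terminal vertices of $f$. These circles may coincide. The loop $fz\ov fx$ is legal.

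\smallskip
\noindent\textbf{Detour.} Slide $h$ along $fz\ov fx$ and return it to its gate. The position is unchanged.

\smallskip
\noindent\textbf{Relay.} Here $f$ is the tip. Slide $h$ along $(fz\ov fx)^N$ with $N\ge1$. Continue along part of $x$, or along $f$ and a nontrivial part of $z$. Put $h$ in any side gate on $x$ or $z$ that contains an end of a chord other than its own. Now $h$ is the tip. We also allow an \textbf{open relay}, which puts $h$ in any circle gate on $x$ or $z$. It will always be followed at once by an exchange, defined below.

\begin{lemma}\label{lem:steer}
From any position, each of the following can be achieved by a number of relays bounded in terms of $n$.
\begin{enumerate}[label=(\alph*)]
\item The tip enters a prescribed side gate, or a prescribed end of a chord is slid.
\item For prescribed circles $x\ne z$, the spare joins $x$ to $z$, and the last relay is open and puts the tip in a prescribed circle gate on $x$.
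\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the tip lies on a circle $y$, and let $k$ be an end of a chord on $y$. Let $h$ be an end that the next relay can slide. If $h$ and $k$ belong to different chords, put $h$ in the gate of $k$. The following relay can then slide $k$. If they belong to the same chord, first return $h$ to its own gate, and then use the old tip in place of $h$. None of this changes which circles the chords join.

If the chord of $k$ leads to another circle $y'$, make $k$ the tip. The next relay can put its sliding end in the gate of $\ov k$. This carries the tip to $y'$, and only ends on $y$ have been moved. Following a shortest path of chords, we obtain (a).

For (b), bring the tip to $z$. Take a shortest path of chords $k_1,\dots,k_r$ through circles $z=y_0,y_1,\dots,y_r=x$, and carry the tip to $y_1$. If $r\ge2$, slide the end of $k_2$ on $y_1$ into the gate of the end of $k_1$ on $y_1$. Then relay that end of $k_1$ to $y_2$. Repeat until $k_1$ joins $z$ to $x$. Finally slide its end on $x$ into the prescribed circle gate.
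\end{proof}

The last move renews a circle $y$. It has two forms.

\smallskip
\noindent\textbf{Exchange at a circle with permanent vertices.} Choose an end $y_1$ of an edge of $y$, lying in a circle gate $P$ at a vertex $u$.
\begin{enumerate}
\item If $c\ge2$, use Lemma \ref{lem:steer} to put the tip $f$ in $P$, with $\ov f$ on a circle $z\ne y$. Slide $y_1$ along $fz\ov f$ into a side gate $P'$ at $u$.

If $c=1$, the graph is a rose with $2n-3\ge3$ side gates. Put the tip $f$ in $P$ by an open relay. Slide $y_1$ along the loop $f$ into a side gate $P'$ that does not contain $\ov f$.
\item Slide the ends of chords in $P'$, one after another, around $y$ and into $P$. The last of them, $h$, goes around $N$ times, and the others once.
\end{enumerate}
Now $P'$ is a circle gate and $P$ is a side gate. We have a position with tip $h$.

\smallskip
\noindent\textbf{Exchange at a circle with a temporary vertex.} Here $y$ is a single edge with vertex $u'$. Use Lemma \ref{lem:steer} to make the spare join $u'$ to a permanent vertex $u$, with the tip $f$ in a circle gate $P$. Let $x$ be the loop around the circle of $u$ that leaves through $P$ and returns through the other circle gate $P'$. Let $Q$ be a side gate at $u$.
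\begin{enumerate}
\item Delete $f$ and identify $u'$ with $u$, mapping $f$ to $x$. Put the remaining ends from the gate of $\ov f$ into $P'$, the end $y$ into $P$, and the end $\ov y$ into $Q$. This map is legal.
\item Slide $y$ along $x$ into $Q$. Slide the ends of chords in $P'$ along $\ov x$ into $Q$.
\item Both ends of $y$ now lie in $Q$. Fold them partially, by $y\mapsto sy'\ov s$. The new edge $s$ is a chord, and $y'$ is a circle with a new temporary vertex. It takes the place of $y$.
\item Take an end $h\in Q$ of a chord other than $s$. Slide it along $s(y')^N$ into the gate of $\ov s$.
\end{enumerate}
Again we have a position with tip $h$.

\smallskip
Every move is a legal map. It sends each permanent vertex to the corresponding permanent vertex, bijectively on gates. A temporary vertex is sent to a permanent one when its circle is exchanged.

\subsection{The game: Preserving the colors}

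Fix a constant $L=L(n)$, large enough for the procedures of Section \ref{sec:arat} followed by the relays that prepare an exchange. A \textbf{stage} consists of at most $L$ relays and detours and then one exchange. A \textbf{play} is an infinite sequence of stages in which the circles are exchanged in a fixed cyclic order. Its positions form a folding sequence $G_0\to G_1\to\cdots$ of legal maps.

Give the colors $1,\dots,p$ bijectively to the $c$ circles and the $n-2$ chords other than the spare. An edge of a circle has the color of that circle. The colors move as follows.
\begin{itemize}
\item In a relay, the color of $h$ passes to the old spare.
\item In an exchange, the color of $y$ passes to $f$ (or $s$), and the color of $h$ passes to $y$ (or $y'$).
\end{itemize}

Let $\mathbf u_1,\dots,\mathbf u_p$ be the standard basis of $\R^p$, with the $\ell^1$-norm. To an edge $e$ of $G_0$ of color $j$ assign a positive multiple $W(e)$ of $\mathbf u_j$, and to the spare assign $\mathbf u_1$. Push these vectors forward under each move $\phi$:
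\[
W(e')=\sum_e\#\{\text{times $\phi(e)$ crosses $e'$}\}\,W(e).
\]
Call $w(e)=\|W(e)\|>0$ the \textbf{weight} of $e$.

\begin{lemma}\label{lem:game}
The initial weights and the exponents $N$ can be chosen, as the play proceeds and whatever the other choices are, so that in every position each edge $e$ of color $j$ satisfies $\|W(e)/w(e)-\mathbf u_j\|\le\frac12$.
\end{lemma}

\begin{proof}
Say that a move is \emph{$\eta$-accurate} on a colored edge $e'$ if $W(e')=aW(e)+W'$, where $e$ had the same color before the move, $a>0$, $W'\ge0$ and $\|W'\|\le\eta\,a\,w(e)$. The normalized vectors of $e$ and $e'$ then differ by at most $2\eta$. Choose decreasing $\eta_k>0$ with $2(L+1)\sum_k\eta_k\le\frac12$. It suffices to make every move of stage $k$ be $\eta_k$-accurate on all colored edges.

In a relay of stage $k$, take $N=\lceil w(f)/(\eta_kw(h))\rceil$. The move is then accurate on $f$. The weight that a relay or detour adds to any edge is bounded in terms of $\eta_k$ and the weights of the chords. The vectors of chords other than the spare do not change.

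Suppose the circle $y$ is exchanged at stage $k$ with exponent $N$. Consider the period until its next exchange, at stage $k+c$. During this period, call an edge \emph{old} if it is a chord or lies on a circle other than $y$ that has not been exchanged since stage $k$. Only old edges are slid or mapped over other edges, the exponents of later exchanges affect no old edge, and there are boundedly many moves. So there is a bound $B$, independent of $N$ and of all later choices, for the weights of the old edges and for the total weight added to an edge of $y$ during the period.

Choose $N$ so large that the exchange is $\eta_k$-accurate on the edges of $y$, and that these edges have weight at least $B/\eta_{k+c}$. Then all moves in the period are accurate on $y$. The exchange at stage $k+c$ is accurate on the chord that receives the color of $y$.

To start, give the chords weight $1$ and choose the weights of the circles in the same way, in the order in which they will be exchanged.
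\end{proof}

\subsection{End game: Length functions}

A \textbf{length function} on $(G_m)$ assigns nonnegative lengths $\ell_m$ to the edges of each $G_m$, so that every edge has the same length as its image path.

\begin{proposition}\label{prop:lengths}
A play with exponents as in Lemma \ref{lem:game} carries $p$ length functions whose restrictions to $G_0$ are linearly independent.
\end{proposition}

\begin{proof}
Fix a color $j$. In $G_m$ give one edge $e$ of color $j$ the length $1/w(e)$, and all other edges length $0$. Pull these lengths back to $G_r$ for $r\le m$. The vector $\sum_{e\subset G_r}\ell_r(e)W(e)$ does not depend on $r$. It has norm $1$ and lies within $\frac12$ of $\mathbf u_j$. In particular the lengths on each $G_r$ are bounded independently of $m$. A subsequence as $m\to\infty$ converges to a length function $\ell^j$ such that $\sum_e\ell^j_0(e)W(e)$ lies within $\frac12$ of $\mathbf u_j$. These $p$ vectors are linearly independent, and hence so are the $\ell_0^j$.
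\end{proof}

\section{Lower Bound: Surfaces}\label{sec:surf}

For even $n$ the next proposition is due to Gabai \cite{Gabai}. We give a version of his argument that also covers odd $n$.

\begin{proposition}\label{prop:surf}
There is a geometric arational $F_n$-tree $T$ with $\erg(T)\ge\lfloor 3n/2\rfloor-2$.
\end{proposition}

\begin{proof}
Put $k=\lfloor 3n/2\rfloor-2$. Let $\Sigma$ be the once-punctured orientable surface of genus $\lfloor n/2\rfloor$, with one crosscap added if $n$ is odd, and give it a hyperbolic metric. Cut along the core of the crosscap if there is one, and take a pants decomposition. This gives disjoint two-sided curves $\gamma_1,\dots,\gamma_k$. Let $X$ be the closure in $\mathcal{PML}(\Sigma)^k$ of the mapping class group orbit of $(\gamma_1,\dots,\gamma_k)$. We claim that for each simple closed geodesic $\alpha$, the open set of points of $X$ all of whose entries cross $\alpha$ is dense.

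Let $\Sigma_i$ be the component of $\Sigma\setminus\bigcup_{j\ne i}\gamma_j$ that contains $\gamma_i$. It is a one-holed torus, a four-holed sphere or a three-holed projective plane. In each case there is a two-sided curve $\beta_i$ that fills $\Sigma_i$ together with $\gamma_i$. In the last case $\gamma_i$ surrounds an arc joining two holes, and $\beta_i$ surrounds a second arc that completes it to a one-sided loop.

Suppose $\alpha$ meets $\Sigma_i$ essentially but does not cross $\gamma_i$. Then it crosses $\beta_i$. Writing $D$ for Dehn twists, $D_{\beta_i}^M\gamma_i$ crosses both $\alpha$ and $\gamma_i$ when $M$ is large. The curves $D_{\gamma_i}^ND_{\beta_i}^M\gamma_i$ cross $\alpha$ and converge projectively to $\gamma_i$ as $N\to\infty$, and these twists fix the other $\gamma_j$. So a small perturbation within the orbit makes $\gamma_i$ cross $\alpha$. Now $\alpha$ meets some $\Sigma_i$ essentially, and once it crosses $\gamma_i$ it meets $\Sigma_j$ essentially for every $\gamma_j$ adjacent to $\gamma_i$. Repeating the perturbation, starting from any point of the orbit, proves the claim.

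Linear independence of the entries, as geodesic currents, is a nonempty open condition on $X$. By Baire's theorem some $(\lambda_1,\dots,\lambda_k)\in X$ has independent entries that cross every simple closed geodesic. Each $\lambda_i$ is then minimal and filling. Their pairwise intersection numbers vanish, by continuity, so they have the same support. They give $k$ independent length measures on the dual tree, which is arational by Theorem \ref{thm:rey}.
\end{proof}

\section{Upper Bound: Nongeometric Trees}\label{sec:nongeo}

Let $T$ be arational and nongeometric, with branching list $(d_1,\dots,d_b)$, and let $\delta=\sum_j(d_j-3)$. In this section $p=\erg(T)$. Let $\mu_1,\dots,\mu_p$ represent the ergodic classes, and put $\mu=\sum_i\mu_i$.

\subsection{Setup}

Choose arcs $I_1,\dots,I_p$ that end at branch points and for which the matrix $(\mu_i(I_k))$ is invertible. Fix $m_0$ so that $K_{m_0}$ contains these arcs, a representative of each orbit of branch points, and a germ of every direction at these representatives and at the endpoints of the $I_k$.

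A \textbf{model} is a graph $G$ obtained from $T_{m_0}/F_n$ by finitely many folds through which the map to $T$ factors. By Stallings' theorem \cite{Sta}, every $T_m/F_n$ with $m\ge m_0$ is a model. Two directions of a model lie in the same gate if they have the same image in $T$. Every point of $T_{m_0}$ is a nonextremal point of a translate of $K_{m_0}$, so every point of a model has at least two gates. We ignore vertices of valence two. Then a model has at most $3n-3$ edges, and each edge $e$ lifts to an arc of $T$, so that $\mu_i(e)$ is defined.

\begin{lemma}\label{lem:circles}
Every model of sufficiently small $\mu$-volume contains at least $p-n+1$ pairwise disjoint embedded circles.
\end{lemma}

\begin{proof}
Take a sequence of models whose volumes tend to $0$. It suffices to find the circles along a subsequence. Let $D$ be the disjoint union of the edges of $T_{m_0}/F_n$, parametrized by $\mu$. There is a Borel partition $D=E_1\sqcup\dots\sqcup E_p$ with $\mu_i=\mu|_{E_i}$. The Lebesgue density theorem gives:
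\begin{itemize}
\item[$(*)$] Fix $\theta>0$. Consider the intervals of length at most $r$ in which two different $E_i$ each have proportion at least $\theta$. The measure of their union tends to $0$ with $r$.
\end{itemize}

The map from $D$ to a model is an immersion. Call an interval of $D$ that is mapped once across an edge $e$ an \emph{$e$-letter}, and let $w(e)$ be the number of $e$-letters. Then $\sum_ew(e)\mu_i(e)\to\mu_i(D)>0$. So for each $i$ there is an edge $e_i$ with $w(e_i)\mu_i(e_i)$ bounded away from $0$. Since $w(e_i)\mu(e_i)\le\mu(D)$, the three numbers $\mu_i(e_i)$, $\mu(e_i)$ and $1/w(e_i)$ are comparable, and they tend to $0$. By $(*)$ the $e_i$ are eventually distinct. After passing to a subsequence and renumbering, $w(e_1)\ge\dots\ge w(e_p)$ and the ratios $w(e_j)/w(e_i)$ for $j>i$ converge.

Fix $i$ and write $w=w(e_i)$. A \emph{stretch} is an interval of $D$ spanned by three consecutive $e_i$-letters. There are $w-O(1)$ stretches, and they cover almost every point at most three times. So at least $w/2$ of them are \emph{short}, meaning of length at most $12\mu(D)/w$. For $j>i$, only $o(w)$ short stretches contain an $e_j$-letter. This is clear if $w(e_j)/w\to0$. Otherwise such a stretch contains definite proportions of $E_i$ and $E_j$ and has length comparable to $1/w$, so $(*)$ applies.

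Hence some stretch contains no $e_j$-letter with $j>i$. Two of its $e_i$-letters cross $e_i$ in the same direction. This gives an immersed loop $\gamma_i$ that crosses $e_i$ and no $e_j$ with $j>i$.

Let $\Gamma_i$ be the union of the images of $\gamma_1,\dots,\gamma_i$, and let $\Gamma_0=\emptyset$. These subgraphs increase strictly and have no vertices of valence less than two. So $-\chi(\Gamma_i)=\frac12\sum_v(\val_{\Gamma_i}(v)-2)$ is nondecreasing and lies between $0$ and $n-1$. At each of the at least $p-n+1$ steps where it does not increase, $\Gamma_i$ is the disjoint union of $\Gamma_{i-1}$ and one or more circles.
\end{proof}

\subsection{Upper bound $2n-2$}

\begin{proposition}\label{prop:2n-2}
We have $p\le 2n-2$.
\end{proposition}

\begin{proof}
Otherwise every model of small volume contains $n$ disjoint circles. These are then its only embedded circles, and all other edges separate. Consider a fold between two such models, subdivided so that it is simplicial. It is injective on a given circle unless both folded edges lie on that circle, and in that case the image tightens to an embedded circle. So the fold preserves the conjugacy classes of the $n$ circles.

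It follows that one element $a\ne1$ is represented by an embedded circle in $T_m/F_n$ for all large $m$. The $\mu$-length of this circle is at least that of a fundamental domain on the axis of $a$ in $T$, which is positive. This contradicts Lemma \ref{lem:approx}.
\end{proof}

\subsection{Upper bound $3n-5-\delta$}

\begin{proposition}\label{prop:delta}
We have $p\le 3n-5-\delta$.
\end{proposition}

\begin{proof}
Let $G$ be a model. Write $g(v)$ for the number of gates at $v$, and call $v$ \emph{rigid} if $g(v)\ge3$. Let $a$ be the number of rigid vertices and let $t=\sum_v(\val(v)-g(v))$. Then $t\ge1$, since otherwise $\wt G\to T$ would be an isometry. By the choice of $m_0$, there are distinct vertices with $d_1,\dots,d_b$ gates. Therefore
\[
2n-2=t+\sum_v(g(v)-2)\ge t+a+\delta .
\]

The arcs $I_k$ give legal paths in $G$ that end at rigid vertices. Their vectors of edge crossing numbers are linearly independent, since $(\mu_i(I_k))$ is invertible. At each vertex with two gates, these vectors give equal total weight to the two gates. Such equations are linearly independent. Indeed, in a relation among them the coefficients at the two ends of each edge agree up to sign, and the coefficient at a rigid vertex is $0$. The solution space thus has dimension $n-1+a$, and
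\[
p\le n-1+a\le 3n-3-\delta-t .
\]

Suppose that $p\ge 3n-4-\delta$. Then every model has $t=1$ and $p=n-1+a$. Fold the unique illegal turn as far as its two edges agree in $T$. If this stopped in the interior of both edges, we would get a model with $t=0$. In particular the turn does not consist of the two ends of one loop, because $T$ is free. So the fold identifies an entire edge with an initial segment of another edge.

Since $t=1$, a vertex that is not rigid is trivalent and carries the illegal turn, so the fold removes it. We reach a model with only rigid vertices, and hence with $n-1+a=p$ edges. The edge lengths given by $\mu_1,\dots,\mu_p$ span a cone with nonempty interior in $\R^p$. So some length measure $\lambda$ gives every edge a positive integer length. Each further fold keeps the $\lambda$-lengths integral and lowers the $\lambda$-volume by at least $1$. But the folding continues forever, which is absurd.
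\end{proof}

\section{Upper Bound: Geometric Trees}\label{sec:geo}

\subsection{Setup}

Let $D$ be a finite disjoint union of compact intervals. Let $\Phi$ be a finite set of homeomorphisms $s:A_s\to B_s$ between closed arcs of $D$. Let $S\subset D$ be a finite set containing the endpoints of $D$ and of all $A_s$ and $B_s$. The components of $D\setminus S$ are called \textbf{cells}. Put
\[
V=\{\nu\in\R^{\text{cells}}:\ \nu(A_s)=\nu(B_s)\text{ for all }s\},\qquad
\chi(\nu)=\nu(D)-\sum_s\nu(A_s),
\]
and $V_0=V\cap\ker\chi$. A measure with no atom in $S$ is regarded as a vector by recording the masses of the cells. The generators are \textbf{independent} if no nontrivial reduced word in $\Phi^{\pm1}$ fixes an arc pointwise.

\begin{theorem}\label{thm:half}
Suppose that $\Phi$ preserves $p\ge2$ distinct nonatomic ergodic probability measures $\mu_1,\dots,\mu_p$ of full support. Then $2p\le\dim V$. If the generators are independent, then $2p\le\dim V_0$.
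\end{theorem}

Parametrize $D$ by $\mu=\sum_i\mu_i$ and write $|Z|=\mu(Z)$. The generators become isometries, and almost every orbit is infinite. There is a Borel partition $D=E_1\sqcup\dots\sqcup E_p$ with $\mu_i=\mu|_{E_i}$. We will use the following consequence of \cite[Proposition 6.1]{GLP}:
\begin{itemize}
\item[$(**)$] A system of isometries with independent generators satisfies $\sum_s|A_s|\le|D|$, with equality if almost every orbit is infinite.
\end{itemize}

Let $\tau>0$ tend to $0$. As in \cite{GLP} we narrow the generators. Let $A_s^\tau$ be the open interval of points of $A_s$ at distance more than $\tau$ from its endpoints. Define
\[
U_i=\{x:\ [x-\tau,x+\tau]\subset\operatorname{int}D\ \text{ and }\ \mu_i([x-\tau,x+\tau])>\tau\}.
\]
These open sets are disjoint. For $x\in A_s^\tau$ we have $x\in U_i$ if and only if $sx\in U_i$. If $x\notin S$ is a density point of $E_i$ and $M$ is fixed, then $[x-M\tau,x+M\tau]\subset U_i\setminus S$ for small $\tau$.

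\subsection{Integer approximations}

\begin{lemma}\label{lem:integer}
For each $i$ and all small $\tau$ there is a finitely supported measure $\nu_i$ on $U_i\setminus S$, with integer masses and total mass $N_i>0$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\nu_i\in V$, and $\nu_i\in V_0$ if the generators are independent;
\item $\nu_i(J)=\nu_i(sJ)$ whenever $J$ runs from an endpoint of $A_s$ to a point of $A_s^\tau\setminus U_i$;
\item $\tau N_i\to0$, and $\nu_i/N_i\to\mu_i$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{block} is a component of $U_i\setminus S$ of length greater than $2\tau$. Let $Y$ be the union of the blocks. By the remark on density points, $1_Y\to1_{E_i}$ almost everywhere, and for almost every $x\in E_i$ the block $P(x)$ containing $x$ satisfies $\tau/|P(x)|\to0$. Integrating this ratio over $Y$ shows that there are $o(1/\tau)$ blocks. The maximal length of a block tends to $0$, because the density points of $E_j$ for $j\ne i$ are dense in $D$.

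We look for a measure $\nu$ that puts a mass $\xi_P\ge0$ at the midpoint of each block $P$ and satisfies
\begin{equation}\label{eq:match}
\nu(C)=\nu(sC)\quad\text{for each $s$ and each component $C$ of }U_i\cap A_s^\tau .
\end{equation}
Midpoints are at distance more than $\tau$ from $S$, so \eqref{eq:match} implies (b) and $\nu\in V$.

\emph{The equations.} Call $(s,C)$ \emph{ordinary} if the closure of $C$ lies in $A_s^\tau$ and neither $C$ nor $sC$ meets $S$. Then $C$ and $sC$ are components of $U_i\setminus S$ of equal length, and the equation reads $\xi_C=\xi_{sC}$ or $0=0$. For each $s$ there are at most $2\#S+2$ other equations, which we call \emph{exceptional}. Each has at most $\#S+1$ terms on either side.

The values $\xi_P=|P|$ satisfy the ordinary equations exactly and the exceptional ones up to $O(\tau)$. Indeed, the blocks with midpoint in $C$ leave $C$ only within $A_s\setminus A_s^\tau$, and they cover $C\setminus S$ except for at most $\#S+1$ intervals of length at most $2\tau$. The same holds for $sC$.

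The ordinary equations divide the blocks into classes. Every class occurs in an exceptional equation. Otherwise each generator or inverse defined on a block of the class would map it onto another block of the class, and a set of positive measure would have finite orbits. So, with one variable for each class, \eqref{eq:match} becomes a system with boundedly many variables and equations and with bounded integer coefficients.

\emph{Independent generators.} In this case we add the equation $\chi(\nu)=0$. The ordinary equations connect the blocks of a class as a tree, since the square of the word read along a cycle would fix a block. So the coefficient of a class in $\chi$ is $1$ minus the number of occurrences of its blocks on the left of exceptional equations. This is bounded.

The values $\xi_P=|P|$ also satisfy the new equation up to $O(\tau)$. By the description of the equations above, the set of $x\in A_s$ with exactly one of $x,sx$ in $Y$ has measure $O(\tau)$. Applying $(**)$ to the systems obtained by restriction to the closures of $Y$ and $D\setminus Y$ gives $\chi(\mu|_Y)\ge-O(\tau)$ and $\chi(\mu|_{D\setminus Y})\ge-O(\tau)$. Their sum is $\chi(\mu)=0$, so $\chi(\mu|_Y)=O(\tau)$.

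\emph{Solving the equations.} Only finitely many systems occur as $\tau$ varies. By Hoffman's error bound \cite{Hof}, a nonnegative vector that satisfies one of them up to $O(\tau)$ lies within $O(\tau)$ of a nonnegative solution. The cone of nonnegative solutions is generated by finitely many integer vectors. Hence
\[
|P|=\sum_m c_m\xi_P^m+O(\tau)\quad\text{for all blocks }P,
\]
with $c_m\ge0$ and with boundedly many solutions $\xi^m$ whose entries are bounded nonnegative integers. Summing over $P$ gives $\sum_mc_m\sum_P\xi^m_P\to1$. Choose $m$ so that $c_m\sum_P\xi^m_P$ is bounded away from $0$, and let $\nu_i$ be the measure given by $\xi^m$. Then (a) and (b) hold, and $N_i=o(1/\tau)$.

The measure $c_m\nu_i$ has mass at most $|P|+O(\tau)$ on each block $P$. So every weak limit of $\nu_i/N_i$ is a probability measure bounded by a multiple of $\mu_i$. By (b), it gives equal mass to $J$ and $sJ$ whenever the endpoints of $J\subset\operatorname{int}A_s$ are density points of some $E_j$ with $j\ne i$. It is therefore invariant, and it equals $\mu_i$ by ergodicity.
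\end{proof}

\subsection{Linear independence}

\begin{lemma}\label{lem:indep}
For small $\tau$ there is no relation $\sum_iy_i\mu_i=\sum_iz_i\nu_i/N_i$ in $V$ such that, for some $j$, we have $|y_j|=\max_i|y_i|=1$ and either $z_j=0$ or $|z_j|\ge\frac12$.
\end{lemma}

\begin{proof}
Suppose there is one. The signed measure $\lambda=\sum_iy_i\mu_i-\sum_iz_i\nu_i/N_i$ gives mass $0$ to every cell. Let $F(x)$ be the $\lambda$-mass of the closed segment from the left endpoint of the component of $x$ to $x$. Then $F=0$ on $S$. Write $\equiv$ for congruence modulo $(z_j/N_j)\Z$. For $x\in U_j\cap A_s^\tau$, Lemma \ref{lem:integer}(b) for $i\ne j$ and the integrality of $\nu_j$ give
\[
F(sx)\equiv\pm F(x).
\]
A \emph{narrow orbit} is an orbit of the maps $s|_{A_s^\tau}$. The set $U_j$ is a union of narrow orbits, and on each of them $F$ takes at most two values up to $\equiv$.

Let $M$ be a large constant. Call $x\in U_j$ \emph{isolated} if no other point $x'$ of its narrow orbit lies within distance $M\tau$ of $x$ and has $F(x')\equiv F(x)$. For small $\tau$ a narrow orbit contains at most $3|D|/(M\tau)$ isolated points. We bound their measure in two parts, using that the generators preserve $\mu$.

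Almost every finite narrow orbit contains a point within $\tau$ of $S$, because almost every full orbit is infinite. So for $\theta>0$ the narrow orbits with at most $\theta/\tau$ points have total measure at most $2\theta\,\#S$. In every other narrow orbit the isolated points have proportion at most $3|D|/(M\theta)$, so together they have measure at most $3|D|^2/(M\theta)$. Choosing $\theta$ small and then $M$ large, independently of $\tau$, makes the measure of the isolated points less than $\frac12$.

By Egorov's theorem, the density of $E_j$ in intervals shrinking to $x$ tends to $1$ uniformly for $x$ in a compact set $E'\subset E_j\setminus S$ with $|E'|>\frac12$. For small $\tau$ we have $E'\subset U_j$, so some $x\in E'$ is not isolated. Let $J$ be the segment from $x$ to a corresponding point $x'$. Then $0<|J|\le M\tau$, and by uniformity $J\subset U_j$ and $\mu_j(J)>|J|/2$. It follows that
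\[
\sum_iy_i\mu_i(J)\equiv\lambda(J)\equiv0
\qquad\text{and}\qquad
0<\Big|\sum_iy_i\mu_i(J)\Big|\le M\tau .
\]
This is impossible, because $z_j=0$ or $|z_j|/N_j\ge 1/(2N_j)>M\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Lemma \ref{lem:indep} with all $z_i=0$ shows that the $\mu_i$ are linearly independent in $V$. Suppose that the $2p$ vectors $\mu_i,\nu_i$ are dependent along a sequence $\tau\to0$, and write the relations as in that lemma. Since $\nu_i/N_i\to\mu_i$ in $V$, we have $\|y-z\|=o(\|z\|)$. We may therefore normalize so that $|y_j|=\max_i|y_i|=1$, and then $|z_j|\to1$. This contradicts the lemma. If the generators are independent, the $\nu_i$ lie in $V_0$, and so do their normalized limits $\mu_i$.
\end{proof}

\subsection{Upper bound $\lfloor 3n/2\rfloor-2$}

It remains to estimate $\dim V$. The reduction modulo $2$ follows \cite[Section IV]{GL}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
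Let $T$ be geometric and arational. We may assume $p=\erg(T)\ge2$. Write $T=T_K$ with $K=K_m$ for some large $m$. The vertices of the finite trees $K$, $A_g$ and $gA_g$, meaning their points of valence other than two, are branch points of $T$.

Choose a finite set $S\subset K$ of branch points that contains these vertices, contains their images under the partial isometries $g^{\pm1}$ where defined, and meets every orbit of branch points. Enlarge $S$ so that any two of its points in the same orbit are joined by a chain of partial isometries within $S$. Put $S_g=\{x\in S\cap A_g: gx\in S\}$.

Let $D$ be the disjoint union of the edges of $K$. Let $\Phi$ consist of the restrictions of each $g\in\mathcal B$ to the closures of the components of $A_g\setminus S_g$. Outside a countable set, $\Phi$ generates the orbit relation of $F_n$ on $K$. So the ergodic length measures give $p$ measures as in Theorem \ref{thm:half}. The generators are independent because arc stabilizers are trivial.

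Let $H$ be the abelian group generated by the cells, with relations $[A_s]=[B_s]$. Then $V=\operatorname{Hom}(H,\R)$, so $\dim V\le\dim_{\bbF_2}H/2H$. Since $K$ is a tree, the boundary map identifies $\bbF_2^{\text{cells}}$ with the hyperplane of $\bbF_2^S$ where the coordinates sum to $0$. The relations span the subspace $R$ generated by the vectors $(x+gx)+(y+gy)$ with $x,y\in S_g$. Adjoining one vector $x+gx$ for each $g$ gives the span of all such vectors, and the quotient by that span is $\bbF_2^b$, with one coordinate for each orbit. Hence $\dim\bbF_2^S/R\le n+b$, and
\[
2p\le\dim V\le n+b-1 .
\]

The functional $\chi$ is evaluation on $[K]-\sum_g[A_g]\in H$. By \eqref{eq:index}, the image of this element in $\bbF_2^b$ records the indices of the orbits modulo $2$. If some index is odd, the element is nonzero in $H/2H$, and so $2p\le\dim V_0\le n+b-2$.

The $b$ indices are positive and sum to $2n-2$. So either $b\le 2n-3$, or $b=2n-2$ and all indices equal $1$. In both cases $2p\le 3n-4$, that is, $p\le\lfloor 3n/2\rfloor-2$. This value is attained by Proposition \ref{prop:surf}.
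\end{proof}

\section{Arationality and Branch Points}\label{sec:arat}

We return to the game and the notation of Section \ref{sec:fold}. The exponents are always chosen as in Lemma \ref{lem:game}, and we now make the remaining choices.

\subsection{Steering the folding sequence}

\begin{lemma}\label{lem:tasks}
There is a play $(G_m)$ with the following properties for every $r$.
\begin{enumerate}[label=(\roman*)]
\item For each edge path in $G_r$, its image in some $G_m$ tightens to a legal path or a point.
\item For each edge $e$ of $G_r$, its image in some $G_m$ crosses every edge, and at each vertex the turns it takes connect all the gates.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many tasks. So it suffices to show that each one can be completed in finitely many stages, starting at any later stage.

(i) Let $\gamma$ be a reduced edge path in the current position, with an illegal turn $\{h,k\}$. Its gate $P$ is a side gate. We lower the number of illegal turns of $\gamma$ within one stage, and we do not tighten until the end.

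Use Lemma \ref{lem:steer} to bring the tip to $P$, stopping as soon as it is there. No end has been slid out of $P$, so the chosen turn is still $\{h,k\}$. If both $h$ and $k$ are ends of the spare, make a relay that returns to $P$; after it neither is. If neither is an end of the spare, a detour of $h$ replaces $h$ in the turn by the tip. So, up to reversal, the image of $\gamma$ contains the illegal subpath $\ov kf$, where $f$ is an end of the spare and $k$ is not.

Make a detour of $k$ along $fz\ov fx$. The subpath becomes $\ov k\,\ov x\,f\,\ov z\,\ov f f$, and we cancel $\ov ff$. If the path continues after this point, choose the direction of $z$ so that the turn following $\ov z$ is legal. This is possible because the two directions of the circle lie in different gates. One illegal turn has been removed and none created.

(ii) If the current image of $e$ crosses no chord, it crosses an edge $y_1$ of a circle. Use $y_1$ in the next exchange of that circle. The image then crosses a chord. In the following stage, use relays to make this chord the spare. Continue with relays until every chord has been slid and the tip has visited every side gate.

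At each position along the way, with tip $f$ and next sliding end $h$, insert two relays that return to the same gate: first of $h$ along $f$, and then of $f$ along $h$. They restore the position. If the image of $e$ crossed $f$ before them, then afterwards it crosses $h$ and the whole circle at the tip. It also takes turns from the gate of the tip to both circle gates at that vertex.

Relays never remove an edge, or a pair of gates joined by a turn, from the image of $e$. So (ii) holds at the end of this tour. Both procedures use a number of moves per stage that is bounded in terms of $n$.
\end{proof}

\subsection{The limiting tree}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The upper bound is given by Propositions \ref{prop:2n-2} and \ref{prop:delta}. For the lower bound, take the play of Lemma \ref{lem:tasks} and the length functions $\ell^1,\dots,\ell^p$ of Proposition \ref{prop:lengths}. By (ii), for each $r$ there is an $m$ such that every edge of $G_r$ maps over every edge of $G_m$. So each $\ell^j$ is positive on all edges, and the $\ell^j$-volume of $G_m$ tends to $0$.

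\emph{The tree.} Give the universal covers $\wt G_m$ the metric $\ell^1$, and let $T$ be their direct limit as a set. The image in $\wt G_m$ of a finite subtree of $\wt G_r$ is the convex hull of the images of its vertices. By (i), for large $m$ this image has only legal turns, so it embeds isometrically in all later trees. Hence $T$ is an $\R$-tree, and each of its finite subtrees lifts isometrically to some $\wt G_m$. The action is free, since an element that fixes a point of $T$ fixes a point of some $\wt G_m$.

Ends in different gates give different directions in $T$. Ends $h,k$ in the same gate give the same direction: their images stay in one gate, so by (i) the path $\ov hk$ must eventually cancel.

\emph{Branch points.} The permanent vertices are distinct in every $G_m$, so they give $b$ distinct orbits in $T$. Any finite set of directions at a point of $T$ is represented by distinct gates at a single point of $\wt G_m$, for all large $m$. So these orbits have valences exactly $d_1,\dots,d_b$, and every branch point of $T$ is the image of a vertex. Every temporary vertex is eventually sent to a permanent one. The branching list of $T$ is therefore $(d_1,\dots,d_b)$.

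\emph{Arationality.} Let $I\subset T$ be an arc. Since the edge lengths tend to $0$, it contains the image of an edge $e$ of some $\wt G_r$. Take $m$ as in (ii). The image in $T$ of each edge of $\wt G_m$ lies in a translate of $I$. Two edges that form a turn taken by a translate of the image of $e$ lie in a common translate of $I$. Two edges in the same gate have images that share an arc. By (ii), any two edges of $\wt G_m$ are connected by a chain of these two relations. Every arc of $T$ is covered by the images of finitely many edges, so $T$ is indecomposable. In particular it is minimal and not simplicial. Thus $T\in\partial CV_n$, and it is arational by Theorem \ref{thm:rey}.

\emph{Measures.} To an arc of $T$ whose endpoints are images of vertices, assign the $\ell^j$-length of a legal lift. This is well defined, additive and invariant. Such endpoints are dense in every arc and the $\ell^j$-lengths of edges tend to $0$, so the assignment extends to a nonatomic length measure. These $p$ measures are linearly independent on the images of the edges of $\wt G_0$. Hence
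\[
\erg(T)\ge p=\min\{2n-2,\ 3n-5-\delta\}.\qedhere
\]
\end{proof}

\end{document}
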